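\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{{\rm SL}_2(\mathbb{Z})}
\def\pf{\noindent{\it Proof.\ }}
\def\qed{\hfill\rule{4pt}{7pt}\medskip}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Level One Congruence\\[3pt]
for Multipartition Functions Modulo Prime Powers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Write $p_r(n)$ for the number of $r$-tuples of partitions of total size $n$, and let $m\ge5$ be prime. Chen, Du, Hou and Sun proved that the generating function of $p_r(\frac{m^kn+r}{24})$ is congruent modulo $m^k$ to $\eta(24z)^\gamma\phi(24z)$, where $\phi$ is a holomorphic modular form of explicit weight on $\SL$. We give a short proof, for all $m$, $k$ and $r$ and with the same weight, that stays at level one throughout. It repeats a single step $k$ times: multiply by a power of $\eta$, apply the Hecke operator $T_m$ of integral weight, and divide by a power of $\eta$. The argument also gives smaller weights.

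\section{Introduction}

This paper simplifies the proof of a theorem that relates multipartitions to modular forms of level one.

An $r$-component \emph{multipartition} of $n$ is an $r$-tuple of partitions whose sizes add up to $n$. Their number $p_r(n)$ is given by
\[
\sum_{n\ge0}p_r(n)q^{n-r/24}=\eta(z)^{-r},\qquad
\eta(z)=q^{1/24}\prod_{n\ge1}(1-q^n),\qquad q=e^{2\pi iz}.
\]
We set $p_r(x)=0$ unless $x$ is a nonnegative integer. Ramanujan's congruences for $p_1(n)$ modulo $5$, $7$ and $11$, and Gandhi's congruences \cite{Gandhi}
\begin{equation}\label{gandhi}
p_2(5n+3)\equiv0\pmod5,\qquad p_8(11n+4)\equiv0\pmod{11},
\end{equation}
are statements about the series
\[
F_{m,k,r}(z)=\sum_{n\in\Z}p_r\left(\frac{m^kn+r}{24}\right)q^n .
\]
For every prime $m\ge5$ there is a congruence
\begin{equation}\label{intro}
F_{m,k,r}(z)\equiv\eta(24z)^\gamma\phi(24z)\pmod{m^k},\qquad \phi\in M_\lambda(\SL),
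\end{equation}
with explicit $\gamma$ and $\lambda$. It is due to Chua \cite{Chua} for $k=r=1$, to Ahlgren and Boylan \cite{AB} for $r=1$, and to Chen, Du, Hou and Sun \cite{CDHS} in general.

The proof in \cite{CDHS} starts from an eta-quotient on $\Gamma_0(m^k)$. It lowers the level to $m$, multiplies by a second eta-quotient, and takes a trace to level one. The trace introduces a term containing the Fricke involution. Most of the work goes into showing that this term vanishes modulo $m^k$, by splitting it into $m^{k-1}$ pieces and estimating the expansion of each. Boylan and Swati \cite{BS} follow the same plan for a related partition function. Belmont, Lee, Musat and Trebat-Leder \cite{BLMT}, extending work of Folsom, Kent and Ono \cite{FKO}, use traces and filtrations to study $p_r(n)$ when $m\ge r+5$. For $k=r=1$, Bringmann, Craig and Ono \cite{BCO} and Wang \cite{Wang} have an approach through Rankin--Cohen brackets.

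We show that forms of higher level are not needed. The proof rests on the elementary congruence
\begin{equation}\label{idea}
f|U_m\equiv\eta^{-\nu m^{k-1}}\cdot\big(\eta^{\nu m^k}f\big)\big|U_m\pmod{m^k},
\end{equation}
which holds for integers $\nu$ of either sign. Suppose that $f$ has level one, with a power of the eta multiplier. If the weight of $\eta^{\nu m^k}f$ is an integer greater than $k$, we may replace $U_m$ on the right by the Hecke operator $T_m$. The right side then has level one too, and the weight has changed by $\nu(m^k-m^{k-1})/2$. We start from $f=\eta^{-r}$ and take $k$ steps with
\[
\nu=r,\ r,\ -r,\ r,\ -r,\ \ldots.
\]
The partial sums $r,2r,r,2r,\ldots$ give exactly the weights found in \cite{CDHS} for odd and even $k$. No modularity criterion for eta-quotients, level reduction lemma, or estimate at a second cusp is involved.

The ingredients have a history. Replacing $\eta(mz)$ by $\eta(z)^m$ and $U_m$ by $T_m$ is a standard device modulo a prime; see Ono \cite{Ono} and, for a recent use, Banerjee and Kane \cite{BK}. Iterating $U_m$ in a pattern of period two goes back to Watson \cite{Watson} and Atkin \cite{Atkin}, and is central in \cite{FKO,BLMT}. Yang \cite{Yang} iterates the half-integral weight operator $T_{m^2}$ to control $F_{m,k,1}$ modulo $m$. Hecke operators for even powers of $\eta$ go back to Mordell \cite{Mordell}, and we prove the one property that we need. What appears to be new is the use of \eqref{idea} modulo $m^k$, with exponents of both signs, in place of the trace argument.

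The proof of \eqref{intro} is contained in Sections 2 and 3. Section 4 recovers the congruences for $p_r(n)$ that were deduced from it in \cite{CDHS}, and Section 5 gives examples.

\section{Preliminaries}

Throughout, $m\ge5$ is a prime, so that $m^2\equiv1\pmod{24}$. Congruences are taken coefficientwise in the ring $\Z((q^{1/24}))$, in which $\eta(z)$ and $\eta(mz)$ are units. We have $\eta(z)^m/\eta(mz)\equiv1\pmod m$ by the binomial theorem. Taking $m$-th powers $k-1$ times gives
\begin{equation}\label{frob}
\eta(mz)^{\nu m^{k-1}}\equiv\eta(z)^{\nu m^k}\pmod{m^k}\qquad(\nu\in\Z,\ k\ge1).
\end{equation}
For $f=\sum a(n)q^{n/24}$, put $f|U_m=\sum a(mn)q^{n/24}$. This operator preserves congruences and satisfies
\begin{equation}\label{factor}
\big(g(mz)f(z)\big)\big|U_m=g(z)\cdot(f|U_m).
\end{equation}
If $f$ converges on the upper half-plane, then
\begin{equation}\label{average}
(f|U_m)(z)=\frac1m\sum_{j=0}^{m-1}f\left(\frac{z+24j}{m}\right).
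\end{equation}

We quote two textbook facts. The first is that $M_\lambda(\SL)$ is spanned by the products $E_4^uE_6^v\in1+q\Z[[q]]$ of Eisenstein series with $u,v\ge0$ and $4u+6v=\lambda$ \cite[Chapter VII]{Serre}. The second is the transformation law of $\eta$ \cite[Chapter 4, Theorem 2]{Knopp}. For $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ with $c$ odd and positive, its square reads
\begin{equation}\label{eta}
\eta\left(\frac{az+b}{cz+d}\right)^2
=e^{\frac{\pi i}{6}\left((a+d)c-bd(c^2-1)-3c\right)}(cz+d)\,\eta(z)^2 .
\end{equation}
We use it only when $12$ divides $a$ and $d$. The root of unity is then $(-i)^c$.

For an integer $\lambda$, let $M^!_\lambda$ be the set of holomorphic functions $\psi$ on the upper half-plane that have an expansion in $\Z((q))$ and satisfy $\psi(-1/z)=z^\lambda\psi(z)$. These are the modular forms of weight $\lambda$ on $\SL$ with integer coefficients and a possible pole at $\infty$. For $\gamma\in\Z$ and $w\in\gamma/2+\Z$, put
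\[
A(w,\gamma)=\eta^\gamma M^!_{w-\gamma/2}.
\]
Thus $w$ is the total weight, and $\eta^\nu A(w,\gamma)=A(w+\nu/2,\gamma+\nu)$. Since $\Delta=\eta^{24}$ satisfies $\Delta^{\pm1}\in M^!_{\pm12}$, the set $A(w,\gamma)$ depends on $\gamma$ only modulo $24$.

\section{The generating function of $p_r(n)$ modulo $m^k$}

Here is the precise form of \eqref{intro}, which is Theorem 3.1 of \cite{CDHS}.

\begin{thm}\label{main}
Let $m\ge5$ be prime and let $k,r\ge1$ be integers. Define $\beta$ by $24\beta\equiv r\pmod{m^k}$ and $0\le\beta<m^k$, and put
\[
\gamma=\frac{24\beta-r}{m^k},\qquad
\lambda=c_k\,\frac{m^k-m^{k-1}}{2}\,r-\frac{\gamma+r}{2},
\]
where $c_k=1$ for odd $k$ and $c_k=2$ for even $k$. Then some $\phi\in M_\lambda(\SL)$ with integer coefficients satisfies
\[
F_{m,k,r}(z)\equiv\eta(24z)^\gamma\phi(24z)\pmod{m^k}.
\]
\end{thm}

We begin with the classical fact that the Hecke operator preserves level one.

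\begin{lem}\label{hecke}
Let $s$ and $w\ge1$ be integers, and put $\epsilon=(-1)^{s(m-1)/2}$. If $h\in A(w,2s)$, then
\[
h|T_m:=h|U_m+\epsilon m^{w-1}h(mz)\ \in\ A(w,2sm).
\]
\end{lem}

\pf Write $H=h|T_m$. By \eqref{average}, $mH=h_\infty+h_0+\cdots+h_{m-1}$, where
\[
h_\infty(z)=\epsilon m^wh(mz),\qquad h_j(z)=h\left(\frac{z+24j}{m}\right).
\]
Put $\zeta=(-i)^{sm}=\epsilon(-i)^s$. By \eqref{eta} we have $h(-1/z)=(-i)^sz^wh(z)$, whence
\[
h_0(-1/z)=\zeta z^wh_\infty(z),\qquad h_\infty(-1/z)=\zeta z^wh_0(z).
\]
For $0<j<m$, define integers $0<j'<m$ and $b$ by $24^2jj'+bm=-1$, and put $\tau=(z+24j')/m$. Then \eqref{eta}, applied to $\left(\begin{smallmatrix}24j&b\\m&-24j'\end{smallmatrix}\right)\in\SL$, gives
\[
h_j(-1/z)=h\left(\frac{24j\tau+b}{m\tau-24j'}\right)=\zeta z^wh(\tau)=\zeta z^wh_{j'}(z).
\]
As $j\mapsto j'$ is a permutation, summing gives $H(-1/z)=\zeta z^wH(z)$. So $\psi=H/\eta^{2sm}$ is holomorphic on the upper half-plane and satisfies $\psi(-1/z)=z^{w-sm}\psi(z)$. Finally, $H$ lies in $\Z((q^{1/24}))$, and all its exponents $n/24$ have $n\equiv2sm\pmod{24}$ because $m^2\equiv1\pmod{24}$. Hence $\psi\in\Z((q))$, and $\psi\in M^!_{w-sm}$. \qed

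The next lemma is the step to be repeated. Fix $k$ and put $D=(m^k-m^{k-1})/2$.

\begin{lem}\label{step}
Let $f\in A(w,\delta)$, and let $\nu$ be an integer with $\nu\equiv\delta\pmod2$ and $w+\nu m^k/2>k$. Then $f|U_m$ is congruent modulo $m^k$ to an element of $A(w+\nu D,m\delta)$.
\end{lem}

\pf The form $h=\eta^{\nu m^k}f$ lies in $A(w+\nu m^k/2,\delta+\nu m^k)$. Here $\delta+\nu m^k$ is even, and the weight is an integer greater than $k$. So Lemma \ref{hecke} applies, and $h|T_m\equiv h|U_m\pmod{m^k}$. By \eqref{factor} and \eqref{frob},
\[
f|U_m=\eta^{-\nu m^{k-1}}\cdot\big(\eta(mz)^{\nu m^{k-1}}f\big)\big|U_m
\equiv\eta^{-\nu m^{k-1}}\cdot(h|T_m)\pmod{m^k}.
\]
The right side lies in $A\big(w+\nu D,\,m\delta+\nu m^{k-1}(m^2-1)\big)=A(w+\nu D,m\delta)$. \qed

\noindent{\it Proof of Theorem \ref{main}.}
Put $c_0=0$, so that $c_0,c_1,c_2,\ldots$ is the sequence $0,1,2,1,2,\ldots$, and put $w_j=c_jrD-r/2$. We claim that for $0\le j\le k$,
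\[
\eta^{-r}|U_m^j\equiv f_j\pmod{m^k}\quad\mbox{for some }f_j\in A(w_j,-rm^j).
\]
Take $f_0=\eta^{-r}$. For $j<k$, we obtain $f_{j+1}$ by applying Lemma \ref{step} to $f_j$ with $\nu=(c_{j+1}-c_j)r=\pm r$. The parity condition is clear. If $\nu=r$, then
\[
w_j+\frac{\nu m^k}{2}\ge\frac{r(m^k-1)}{2}\ge\frac{5^k-1}{2}>k.
\]
If $\nu=-r$, then $c_j=2$ and $k\ge3$, so
\[
w_j+\frac{\nu m^k}{2}=\frac{r(m^k-2m^{k-1}-1)}{2}\ge\frac{3\cdot5^{k-1}-1}{2}>k.
\]
This proves the claim.

Since $\gamma\equiv-rm^k\pmod{24}$ and $w_k-\gamma/2=\lambda$, we can write $f_k=\eta^\gamma\phi$ with $\phi\in M^!_\lambda$. Thus
\begin{equation}\label{last}
\sum_{n\ge0}p_r(m^kn+\beta)q^{n+\gamma/24}=\eta^{-r}|U_m^k\equiv\eta^\gamma\phi\pmod{m^k}.
\end{equation}
It remains to remove a possible pole of $\phi$. Suppose that its leading term is $\alpha q^{-n}$ with $n>0$. Then $m^k$ divides $\alpha$ by \eqref{last}. Also $\Delta^n\phi$ is a nonzero element of $M_{\lambda+12n}(\SL)$, so $\lambda+12n=4u+6v$ for some $u,v\ge0$. Subtracting $\alpha E_4^uE_6^v\Delta^{-n}\in M^!_\lambda$ from $\phi$ preserves \eqref{last} and lowers the order of the pole. After finitely many subtractions, $\phi\in M_\lambda(\SL)$. Replacing $z$ by $24z$ in \eqref{last} gives the theorem. \qed

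The steps need not have size $r$, and shorter steps give a smaller weight. For $m\ge r+5$, weights that do not grow with $r$ also occur in \cite{BLMT}.

\begin{thm}\label{small}
Let $t\equiv r\pmod2$ be an integer with $t(m-2)m^{k-1}>r+2k$. Then Theorem \ref{main} also holds with $\lambda=c_ktD-(\gamma+r)/2$.
\end{thm}

\pf Use the same proof with $w_j=c_jtD-r/2$ and $\nu=(c_{j+1}-c_j)t$. For either sign of $\nu$ we have $w_j+\nu m^k/2\ge(t(m-2)m^{k-1}-r)/2>k$. \qed

\section{Congruences for $p_r(n)$ modulo $m^k$}

For completeness we deduce Theorem 4.1 of \cite{CDHS}. As in that paper, the argument is Yang's, and we only condense it. Let $\gamma$ be odd with $0<\gamma<24$, and let $\lambda\ge0$ be even. Yang \cite[Theorem 2]{Yang} proved that, for each prime $\ell\ge5$, the space
\[
S_{\gamma,\lambda}=\{\eta(24z)^\gamma\phi(24z):\phi\in M_\lambda(\SL)\}
\]
is preserved by the Hecke operator $T_{\ell^2}=U+B$. Here, for $g=\sum a(n)q^n$ and $\kappa=\ell^{2\lambda+\gamma-2}$, we put $g|U=\sum a(\ell^2n)q^n$ and
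\[
g|B=\ell^{\lambda+(\gamma-3)/2}\sum_n\left(\frac{(-1)^{(\gamma-1)/2}12n}{\ell}\right)a(n)q^n+\kappa\,g(\ell^2z).
\]
Note that $g|B|U=\kappa g$, and that $g|B$ has no term $q^{\ell n}$ with $\ell\nmid n$.

\begin{thm}
Let $m,\ell\ge5$ be distinct primes, let $k\ge1$, and let $r$ be odd with $0<r<m^k$. There is a computable integer $M\ge1$ such that
\[
p_r\left(\frac{m^k\ell^{2\mu M-1}n+r}{24}\right)\equiv0\pmod{m^k}
\]
for all $\mu,n\ge1$ with $\ell\nmid n$, and, for all $i,n\ge0$,
\[
p_r\left(\frac{m^k\ell^{i}n+r}{24}\right)\equiv p_r\left(\frac{m^k\ell^{2M+i}n+r}{24}\right)\pmod{m^k}.
\]
\end{thm}

\pf Let $g=\eta(24z)^\gamma\phi(24z)$ be given by Theorem \ref{main}. We may assume $g\ne0$, so that $\lambda\ge0$ is even. The hypotheses make $\gamma$ odd with $0<\gamma<24$, and $2\lambda+\gamma=2w_k\ge3$. Hence $T_{\ell^2}$ preserves the lattice $L=S_{\gamma,\lambda}\cap\Z[[q]]$. Define $g_{-1}=0$, $g_0=g$ and $g_{s+1}=g_s|T_{\ell^2}-\kappa g_{s-1}$. Induction on $s$ gives
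\[
g|U^s=g_s-g_{s-1}|B\qquad(s\ge0).
\]
The map $(x,y)\mapsto(x|T_{\ell^2}-\kappa y,\,x)$ is an automorphism of the finite group $(L/m^kL)^2$. If $M$ is its order, then $g_{\mu M}\equiv g$ and $g_{\mu M-1}\equiv0$ modulo $m^k$. Therefore $g|U^{\mu M-1}\equiv-g_{\mu M-2}|B$ and $g|U^M\equiv g$. Compare the coefficients of $q^{\ell n}$ in the first congruence and of $q^{\ell^in}$ in the second. \qed

\section{Examples}

We close with two illustrations of Theorems \ref{main} and \ref{small}.

\begin{exam}\rm
Let $k=1$. For $(m,r)=(5,1)$, $(7,1)$, $(11,1)$ and $(5,2)$, Theorem \ref{main} gives $\lambda=-8$, $-6$, $-2$ and $-4$. So $\phi=0$, which yields Ramanujan's three congruences and the first congruence in \eqref{gandhi}. For $(m,r)=(11,8)$ we have $\beta=4$, $\gamma=8$ and $\lambda=32$. Theorem \ref{small} with $t=2$ lowers the weight to $2$. Since $M_2(\SL)=0$, the second congruence in \eqref{gandhi} follows without computing any coefficient.
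\end{exam}

\begin{exam}\rm
For $(m,k,r)=(5,2,3)$ we have $\beta=22$ and $\gamma=21$. Theorem \ref{main} leads to the five-dimensional space $S_{21,48}$ used in \cite{CDHS}. Theorem \ref{small} with $t=1$ leads to the one-dimensional space $S_{21,8}$. As $p_3(22)=788460\equiv10\pmod{25}$ and $E_4\equiv1\pmod5$, we get
\[
F_{5,2,3}(z)\equiv10\,\eta(24z)^{21}E_4(24z)^2\equiv10\,\eta(24z)^{21}\pmod{25}.
\]
\end{exam}

\end{document}
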